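\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Lem}{Lemma}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of balls:\\ a proof by one separating line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Discretizing a function class with constraints in several metrics leads to an intersection of finite-dimensional balls. Vasil'eva found the orders of the Kolmogorov widths of such intersections, first for two balls \cite{vas_two} and then for an arbitrary family \cite{vas_main}. This note gives a short proof of the theorem on arbitrary families.

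For a subset $M$ of a normed space $X$, the Kolmogorov $n$-width is
$$
d_n(M,X)=\inf_{L}\,\sup_{x\in M}\,\inf_{u\in L}\|x-u\|,
$$
where $L$ runs over the subspaces of $X$ with $\dim L\le n$. As usual, $l_p^N$ is $\R^N$ with the $p$-norm $\|\cdot\|_p$, and $B_p^N$ is its unit ball. Fix a non-empty index set $A$, distinct exponents $p_\alpha\in[1,\infty]$ and radii $\nu_\alpha>0$, $\alpha\in A$, and put
\begin{equation}\label{M}
M=\bigcap_{\alpha\in A}\nu_\alpha B_{p_\alpha}^N .
\end{equation}

The widths of one ball in $l_q^N$ are known exactly for $p\ge q$ (Pietsch \cite{pietsch}, Stesin \cite{stesin}) and in order for $p<q<\infty$ (Kashin \cite{kashin}, Gluskin \cite{gl81,gl83}). Galeev \cite{galeev} treated intersections for $N=2n$. The general lower estimate in \cite{vas_main} is obtained by passing to a compact family, locating the minimum in the answer, and inscribing in $M$ a suitable polytope for each possible location. The later extensions to mixed and anisotropic norms \cite{vas_mix,vas_an1,vas_an2} also examine the possible minimizers, now for finite families in general position, and then remove these restrictions.

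To state the theorem, put $\varkappa_{\alpha,\alpha}=1$ and
$$
\varkappa_{\alpha,\beta}=\left(\frac{\nu_\beta}{\nu_\alpha}\right)^{\frac{1}{1/p_\beta-1/p_\alpha}}\quad(\alpha\ne\beta),
\qquad \tau=\min\{1,\,n^{-1/2}N^{1/q}\},
$$
$$
R(s)=\inf\bigl\{\nu_\alpha\varkappa_{\alpha,\beta}^{1/s-1/p_\alpha}:\ \alpha,\beta\in A,\ \ p_\beta\le s\le p_\alpha\bigr\},
$$
with $\inf\varnothing=+\infty$. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants, and $f\underset{q}{\asymp}g$ if the constants may depend on $q$ only.

\begin{Trm}[Vasil'eva {\cite[Theorem 1]{vas_main}}]\label{main}
Let $n,N\in\N$, $n\le N/2$, let $M$ be the set \eqref{M}, and assume that
\begin{equation}\label{kappa}
1\le\varkappa_{\alpha,\beta}\le N\quad\text{for all }\alpha,\beta\in A.
\end{equation}
\begin{enumerate}
\item If all $p_\alpha\ge q$, then $d_n(M,l_q^N)\asymp\inf_{\alpha}\nu_\alpha N^{1/q-1/p_\alpha}$.
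\item If $q\le2$ and all $p_\alpha\le q$, then $d_n(M,l_q^N)\asymp\inf_\alpha\nu_\alpha$.
\item If $q\le2$, some $p_\beta<q$ and some $p_\alpha>q$, then $d_n(M,l_q^N)\asymp R(q)$.
\item If $2<q<\infty$ and all $p_\alpha\le2$, then $d_n(M,l_q^N)\underset{q}{\asymp}\tau\inf_\alpha\nu_\alpha$.
\item If $2<q<\infty$, some $p_\beta<q$ and some $p_\alpha>2$, then
$$
d_n(M,l_q^N)\underset{q}{\asymp}\min\Bigl\{R(q),\ \inf_{2\le p_\alpha\le q}\nu_\alpha\tau^{\frac{1/p_\alpha-1/q}{1/2-1/q}},\ \tau R(2)\Bigr\}.
$$
\end{enumerate}
\end{Trm}

The three terms in assertion 5 are $\Phi_1$, $\Phi_2$, $\Phi_3$ of \cite{vas_main}. That paper also has a separate theorem on widths in $l_\infty^N$; its proof is already a few lines long, and we do not revisit it.

Here is the idea. Represent the ball $\nu B_p^N$ by the point $(1/p,\ln\nu)$ of the plane. A vector with $k$ coordinates $\pm h$ and all others zero is then represented by the line $z\mapsto\ln h+z\ln k$, and the vector belongs to $M$ exactly when the line passes below, or through, the points of all the given balls. The balls whose standard width estimate is less than a given number lie in an open convex region. A line separating this region from the convex hull of the given points supplies the extremal vectors in all five cases at once. No minimizer has to be found, and neither compactness nor general position is needed.

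The use of H\"older's inequality, of the convex hull of the parameters and of such test vectors goes back to \cite{galeev}. An answer in the form of an infimum over interpolated balls appears in \cite{vas_mix,vas_an1,vas_an2}. Our contribution is the separation step, together with a short elementary proof of the known lower estimates for the test vectors, which \cite{vas_main} quotes. The only estimate of widths that we quote is the upper estimate for the Euclidean ball.

\section{Proof of the main result}

If $q=\infty$, only assertion 1 can apply. Then $M$ is a cube, and the assertion follows because the unit ball of an $N$-dimensional space has $n$-width $1$ for $n<N$. From now on,
$$
1\le q<\infty,\qquad 1\le n\le N/2,\qquad r=\min\{q,2\}.
$$
Note that $\tau=1$ when $q\le2$.

\begin{trma}[\cite{gl83}]\label{ball}
For $2<q<\infty$ there is a constant $c(q)$, independent of $n$ and $N$, such that $d_n(B_2^N,l_q^N)\le c(q)\,\tau$.
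\end{trma}

Let $W_k$ be the set of vectors in $\{-1,0,1\}^N$ with exactly $k$ non-zero coordinates. Up to the constant, the next lemma is due to Gluskin \cite{gl81,gl87}; Malykhin and Ryutin \cite{mr17} removed the dependence on $q$ for $q\le2$. The first half of our proof uses Gluskin's averaging over $W_k$, in a dual form (compare \cite{mr25}). The second half follows the step-by-step construction of \cite{mr17}. In place of the Gaussian balancing lemma used there, we stop at the boundary of the cube and freeze a coordinate, as in the method of Beck and Fiala \cite{bf}.

\begin{Lem}\label{flat}
For $k\in\{1,\dots,N\}$ we have $d_n(W_k,l_q^N)\ge\frac1{16}\min\{k^{1/q},\,\tau k^{1/r}\}$.
\end{Lem}

\begin{proof}
Let $\dim L\le n$ and $1/q+1/q'=1$. By H\"older's inequality, the $l_q^N$-distance from $x$ to $L$ is at least $\langle x,y\rangle/\|y\|_{q'}$ for every non-zero $y\in L^\perp$. We find $x\in W_k$ and $y\in L^\perp$ for which this ratio is large enough.

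\emph{Let $q>2$}, and let $P$ be the orthogonal projection onto $L$. The mean of $x_ix_j$ over $W_k$ is $\frac kN\delta_{ij}$, so the mean of $\|Px\|_2^2=\langle Px,x\rangle$ is $\frac kN\operatorname{tr}P$. Take $x\in W_k$ with $\|Px\|_2^2\le kn/N$, and put $y=x-Px$. Then $\langle x,y\rangle=k-\|Px\|_2^2\ge k/2$ and
$$
\|y\|_{q'}\le\|x\|_{q'}+N^{1/2-1/q}\|Px\|_2\le\frac{k}{k^{1/q}}+\frac{k}{\tau k^{1/2}} .
$$
The ratio is therefore at least $\frac14\min\{k^{1/q},\tau k^{1/2}\}$.

\emph{Let $q\le2$.} For $j=0,1,\dots,\lceil k/4\rceil$ we construct $y\in L^\perp$ and a set $J$ of $j$ indices such that
\begin{equation}\label{walk}
\|y\|_\infty\le1,\qquad |y_i|=1\ \ (i\in J),\qquad\|y\|_2^2\le16j .
\end{equation}
Start with $y=0$. Suppose that \eqref{walk} holds for some $j<k/4$. The space $E=\{v\in L^\perp:\ v_i=0,\ i\in J\}$ has dimension greater than $N/4$, so the orthogonal projection $Q$ onto $E$ has a diagonal entry $Q_{ll}=\|Qe_l\|_2^2>1/4$. The vector $v=\pm Qe_l/Q_{ll}\in E$ satisfies $|v_l|=1$ and $\|v\|_2\le2$; choose its sign so that $\langle y,v\rangle\le0$. Let $\lambda\ge0$ be the largest number with $\|y+\lambda v\|_\infty\le1$. The $l$th coordinate shows that $\lambda\le2$, hence $\|y+\lambda v\|_2^2\le\|y\|_2^2+16$. By maximality, $|y_i+\lambda v_i|=1$ for some $i$ with $v_i\ne0$. This $i$ is not in $J$, so $y+\lambda v$ and $J\cup\{i\}$ satisfy \eqref{walk} for $j+1$.

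For $j=\lceil k/4\rceil\le k$, take $x\in W_k$ whose support contains $J$ and whose signs agree with those of $y$. Then $\langle x,y\rangle\ge j$. Since $q'\ge2$, \eqref{walk} gives $\|y\|_{q'}\le(16j)^{1/q'}\le4j^{1/q'}$. The ratio is at least $j^{1/q}/4\ge k^{1/q}/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=1$ if $q\le2$, and define $m$ by $m^{1/q-1/2}=\tau$ if $q>2$. Since $N^{1/q-1/2}\le\tau\le1$ in the latter case, always $1\le m\le N$. For $z\in\R$ let
$$
\varphi(z)=\max\{N^{1/q-z},\,m^{1/q-z},\,\tau\}=
\begin{cases}
N^{1/q-z}, & z\le1/q,\\
m^{1/q-z}, & 1/q\le z\le1/r,\\
\tau, & z\ge1/r.
\end{cases}
$$
The function $\ln\varphi$ is convex, being a maximum of affine functions. Define
$$
T_\alpha=(1/p_\alpha,\,\ln\nu_\alpha),\qquad
C=\operatorname{conv}\{T_\alpha:\alpha\in A\},\qquad
D=\inf_{(z,w)\in C}e^w\varphi(z).
$$
We prove that
\begin{equation}\label{two}
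D/32\le d_n(M,l_q^N)\le cD,
\end{equation}
where $c=1$ if $q\le2$ or all $p_\alpha\ge q$, and $c=1+c(q)$ otherwise. After that we compute $D$.

\medskip
\noindent{\bf Upper estimate.} For $x\ne0$ the function $z\mapsto\ln\|x\|_{1/z}$ is convex on $[0,1]$, by H\"older's inequality. Hence $M\subset e^wB_p^N$ whenever $(1/p,w)\in C$, and it is enough to show that $d_n(B_p^N,l_q^N)\le c\,\varphi(1/p)$ for such $p$.

If $p\ge q$ or $q\le2$, then $B_p^N\subset\varphi(1/p)B_q^N$. If $p\le2<q$, use $B_p^N\subset B_2^N$ and Theorem \ref{ball}. If $2<p<q$, split $x\in B_p^N$ as $x'+x''$, where $x'$ keeps the coordinates with $|x_i|\le m^{-1/p}$. Then $\|x'\|_q\le m^{1/q-1/p}$ and $\|x''\|_2\le m^{1/2-1/p}$, so Theorem \ref{ball} gives
$$
d_n(B_p^N,l_q^N)\le m^{1/q-1/p}+c(q)\,\tau\,m^{1/2-1/p}=(1+c(q))\,\varphi(1/p).
$$

\medskip
\noindent{\bf Lower estimate.} We may assume that $D>0$. The set
$$
U=\{(z,w)\in\R^2:\ w<\ln D-\ln\varphi(z)\}
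$$
is open, convex and disjoint from $C$, so some line separates $U$ from $C$. Every vertical line meets $U$ in a downward ray. Thus the separating line is not vertical, and $U$ lies below it. Write the line as $w=\ln h+z\ln t$ with $h,t>0$. Separation says that
\begin{equation}\label{sep}
h\,t^{1/p_\alpha}\le\nu_\alpha\quad(\alpha\in A),\qquad\quad
h\,t^{z}\varphi(z)\ge D\quad(z\in\R).
\end{equation}
In the second inequality, $z\to+\infty$ gives $t\ge1$, and $z\to-\infty$ gives $t\le N$. Let $k=\lfloor t\rfloor\ge t/2$. The first inequality gives $hW_k\subset M$. By Lemma \ref{flat} and the second inequality at $z=1/q$ and $z=1/r$,
$$
d_n(M,l_q^N)\ge\frac h{16}\min\{k^{1/q},\tau k^{1/r}\}\ge\frac h{32}\min\{t^{1/q},\tau t^{1/r}\}\ge\frac D{32}.
$$
This proves \eqref{two}.

\medskip
\noindent{\bf The value of $D$.} Put $F(z,w)=w+\ln\varphi(z)$ and $S_\alpha=\nu_\alpha\varphi(1/p_\alpha)$. In assertions 1, 2 and 4, $F$ is affine on $C$. Hence $D=\inf_\alpha S_\alpha$, which is the stated expression.

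In general, each point of $C$ lies in a polygon, possibly degenerate, with vertices among the $T_\alpha$. Moving the point down to a side $[T_\alpha,T_\beta]$ does not increase $F$. On this side $F$ is piecewise affine, so its minimum is attained at an endpoint or on one of the lines $z=1/q$, $z=1/r$. For $\alpha\ne\beta$ the side has slope $\ln\varkappa_{\alpha,\beta}$. So if $p_\beta\le s\le p_\alpha$, it meets the line $z=1/s$ at the point with
$$
e^w=\nu_\alpha\varkappa_{\alpha,\beta}^{1/s-1/p_\alpha}=\nu_\beta\varkappa_{\alpha,\beta}^{1/s-1/p_\beta}.
$$
All these endpoints and crossing points belong to $C$. Therefore
\begin{equation}\label{D}
D=\min\bigl\{\inf_{\alpha\in A}S_\alpha,\ R(q),\ \tau R(r)\bigr\}.
\end{equation}

In assertions 3 and 5, some exponent is less than $q$ and some exponent is greater than $r$. Pairing a given exponent with the first or the second of these and using \eqref{kappa}, we get
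\begin{align*}
R(q)&\le\nu_\alpha\varkappa_{\alpha,\beta}^{1/q-1/p_\alpha}\le\nu_\alpha N^{1/q-1/p_\alpha}=S_\alpha&&\text{if }p_\alpha\ge q,\\
\tau R(r)&\le\tau\nu_\beta\varkappa_{\alpha,\beta}^{1/r-1/p_\beta}\le\tau\nu_\beta=S_\beta&&\text{if }p_\beta\le r.
\end{align*}
Thus any of the terms $S_\alpha$ with $p_\alpha\notin(r,q)$ may be dropped from \eqref{D}. For $q\le2$ we drop them all and obtain $D=R(q)$, which is assertion 3. For $q>2$ we keep those with $2\le p_\alpha\le q$. They equal $\nu_\alpha m^{1/q-1/p_\alpha}=\nu_\alpha\tau^{\frac{1/p_\alpha-1/q}{1/2-1/q}}$, and assertion 5 follows.
\end{proof}

\section{Arbitrary radii}

In \cite[\S3]{vas_main}, general radii are first replaced by radii that satisfy \eqref{kappa} and define the same set $M$. Here no such replacement is needed, since \eqref{kappa} was used only to drop terms from \eqref{D}. For all radii $\nu_\alpha>0$, all $1\le q<\infty$ and $1\le n\le N/2$, we have proved that
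$$
\frac D{32}\le d_n(M,l_q^N)\le cD,\qquad
D=\min\bigl\{\inf_{\alpha\in A}\nu_\alpha\varphi(1/p_\alpha),\ R(q),\ \tau R(\min\{q,2\})\bigr\},
$$
with $c$ as in \eqref{two}. As an order estimate, this is the one-dimensional case of the formulas in \cite{vas_an1,vas_an2}.

\renewcommand{\refname}{\footnotesize REFERENCES}
\end{document}
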